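\documentclass{amsart}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{propo}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem*{mainthm}{Main Theorem}
\numberwithin{equation}{section}

\newcommand{\F}{\mathcal{F}}
\newcommand{\fg}{\mathfrak{g}}
\newcommand{\fh}{\mathfrak{h}}
\newcommand{\fl}{\mathfrak{l}}
\newcommand{\fp}{\mathfrak{p}}
\newcommand{\Ad}{\operatorname{Ad}}
\newcommand{\Iso}{\operatorname{Iso}}

\begin{document}

\title[A short proof of arithmeticity for Lie foliations]
{A short proof of the arithmeticity of totally geodesic Lie
foliations with locally symmetric leaves}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Quiroga-Barranco \cite{Quiroga} showed that a compact manifold is
arithmetic, up to a finite covering, if it has a totally geodesic Lie
foliation with a dense leaf whose leaves are covered by an irreducible
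symmetric space of noncompact type and higher rank. We give a short
proof of this theorem. Bochner's formula splits the universal cover,
and classical facts about lattices do the rest. Neither Zimmer's
theorem on holonomy groups nor pseudoRiemannian geometry is needed.
\end{abstract}

\maketitle

\section{Introduction}
Let $\F$ be a smooth foliation of a compact manifold $M$. It is called
a Lie foliation when its local leaf spaces are modeled on a Lie group,
with left translations as changes of coordinates. Molino's theory
\cite{Molino} reduces much of the study of Riemannian foliations to
this class, and so one would like to know how its members arise.

Lattices are the main source of examples. Take connected Lie groups
$H$ and $G$, a compact subgroup $K\subset G$, and a cocompact lattice
$\Gamma\subset H\times G$ that acts freely on $H\times G/K$. The
submanifolds $\{h\}\times G/K$ then project onto the leaves of a Lie
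foliation of $\Gamma\backslash(H\times G/K)$ modeled on $H$. Such a
foliation is homogeneous, and it is called arithmetic if $H\times G$
is semisimple with finite center and $\Gamma$ is an arithmetic
irreducible lattice. Ghys asked how far general Lie foliations are
accounted for by homogeneous ones (Appendix~E of \cite{Molino}). For
symmetric leaves, the first result in this direction concerned the
holonomy. We quote it for context and will not use it.

\begin{theorem}[Zimmer \cite{Zimmer-Lie}]\label{zimmer}
Consider a Lie foliation of a compact manifold, modeled on $H$, with a
simply connected dense leaf. If some leafwise metric makes all leaves
locally isometric to an irreducible symmetric space of noncompact type
and rank at least $2$, then $H$ is semisimple and the holonomy group
has arithmetic image in $\Ad(H)$.
\end{theorem}

Quiroga-Barranco determined the manifold itself when the leaves are
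totally geodesic, and our purpose is to simplify the proof of his
result. Throughout, $G$ is a connected noncompact simple Lie group with
trivial center, $K\subset G$ is a maximal compact subgroup, and
$X_G=G/K$ is the corresponding irreducible symmetric space.

\begin{mainthm}[Quiroga-Barranco \cite{Quiroga}]
Let $\F$ be a smooth Lie foliation with a dense leaf on a compact
Riemannian manifold $M$. Assume that all the leaves are totally
geodesic and isometrically covered by $X_G$, and that $X_G$ has rank
at least $2$. Then one can find:
\begin{enumerate}
\item a finite covering $\pi:\widehat M\to M$,
\item a connected semisimple Lie group $H$ whose center is finite,
\item an arithmetic irreducible lattice $\Gamma\subset H\times G$, and
\item a diffeomorphism
$\varphi:\Gamma\backslash(H\times G/K)\to\widehat M$,
\end{enumerate}
such that $\pi\circ\varphi$ pulls back $\F$, its leafwise metric and
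its transverse Lie structure to those of the homogeneous foliation of
$\Gamma\backslash(H\times G/K)$.
\end{mainthm}

The proof in \cite{Quiroga} passes to a principal $K$-bundle over $M$
on which $G$ acts, and constructs an invariant pseudoRiemannian metric
there. It then invokes the structure theorem for isometric actions from
\cite{Quiroga-Annals}, and obtains the semisimplicity of $H$ from
Theorem~\ref{zimmer}, which rests on cocycle superrigidity. More
recently, Meigniez and Nozawa \cite{MN} proved homogeneity, and
arithmeticity of the holonomy, in much greater generality. They do not
assume that the leaves are totally geodesic, and they allow any
symmetric space of noncompact type without hyperbolic plane factors.
In their setting, moving orthogonally to the leaves gives only a
quasi-action of the transverse group, which has to be corrected to an
action by the asymptotic methods of rigidity theory. Their smooth
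conjugacy need not be isometric along the leaves.

Like \cite{MN}, we produce an action of the transverse group, deduce
that the fundamental group is a lattice in a product, and then study
that lattice. The point is that no correction is needed here. The
obstruction to having an action is a Killing field along the leaves,
and it vanishes by the maximum principle (Section~\ref{sec-action}).
Semisimplicity, finiteness of the center and irreducibility then follow
from two short lemmas on lattices (Section~\ref{sec-proof}). Besides
standard Riemannian geometry and Lie theory, we use only the three
classical theorems stated in Section~\ref{sec-prel}. The deepest is
Margulis' arithmeticity theorem, which enters only in the last step.
It cannot be avoided, since for a foliation with a single leaf the Main
Theorem asserts the arithmeticity of compact quotients of $X_G$.

The ingredients have their own history. That totally geodesic leaves
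are moved isometrically goes back to Hermann \cite{Hermann}, and the
resulting Killing fields are a familiar tool for Riemannian foliations
\cite{GW,Speranca}. The vanishing argument is Bochner's
\cite{Bochner}. Lemma~\ref{perfect} uses property (T) of a single
factor in the manner of Lubotzky and Zimmer \cite{LZ}.
Lemma~\ref{dichotomy} is a variant of the usual derivation of
irreducibility from Borel density; see \cite[Theorem~5.18]{CM} for a
related structure theorem with a totally disconnected factor.

\section{Preliminaries on transverse structures and lattices}
\label{sec-prel}
A transverse Lie structure for $\F$ is given by submersions $f_i$ from
open sets covering $M$ to a connected Lie group, which define $\F$ and
differ on overlaps by left translations. Let $\fh$ be the Lie algebra
of this group, viewed as left invariant vector fields, and let $\theta$
be its left Maurer--Cartan form. The forms $f_i^*\theta$ glue to an
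$\fh$-valued $1$-form $\omega$ on $M$, which induces an isomorphism
$T_xM/T_x\F\to\fh$ at every point. As usual, we identify the transverse
structure with $\omega$, so that the model group matters only up to
local isomorphism. For the homogeneous foliation of
$\Gamma\backslash(H\times G/K)$, this form is induced by the
Maurer--Cartan form of $H$, which we also denote by $\theta$.

The group $H$ in the Main Theorem may have compact factors, and we
follow the standard conventions for that situation \cite{Morris}. Let
$\Gamma$ be a lattice in a connected semisimple Lie group $L$ with
finite center. It is \emph{irreducible} if $\Gamma N$ is dense in $L$
for every noncompact closed normal subgroup $N$. Let $C$ be the largest
compact normal subgroup of $L$, which is generated by the center and
the compact simple factors. Then $\Gamma$ is \emph{arithmetic} if there
are a semisimple $\mathbb Q$-group $\mathbf A$ and a continuous
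surjection $\mathbf A(\mathbb R)^0\to L/C$ with compact kernel such
that the images of $\mathbf A(\mathbb Z)\cap\mathbf A(\mathbb R)^0$ and
$\Gamma$ in $L/C$ are commensurable.

These are the three results that we take from the literature.

\begin{theorem}[Kazhdan, {\cite[Theorem~7.1.4]{Zimmer-book}}]
\label{kazhdan}
If $G$ has real rank at least $2$, then it has property {\rm(T)}. That
is, there are a compact set $Q\subset G$ and $\varepsilon>0$ such that
a unitary representation of $G$ has a nonzero invariant vector whenever
it has a unit vector $u$ with $\|gu-u\|<\varepsilon$ for all $g\in Q$.
\end{theorem}

\begin{theorem}[Auslander, {\cite[Theorem~8.24]{Raghunathan}}]
\label{auslander}
Let $\Gamma$ be a discrete subgroup and $R$ a closed connected solvable
normal subgroup of a Lie group $L$. Then the closure of the image of
$\Gamma$ in $L/R$ has solvable identity component.
\end{theorem}

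\begin{theorem}[Margulis, {\cite[Theorem~6.1.2]{Zimmer-book}}]
\label{margulis}
In a connected semisimple Lie group with trivial center, no compact
factors and real rank at least $2$, every irreducible lattice is
arithmetic.
\end{theorem}

We also need a form of Borel's density theorem. We include its proof,
which follows Furstenberg \cite{Furstenberg} and Dani \cite{Dani}.

\begin{lemma}\label{borel}
Let $H$ be a connected Lie group and $\Gamma$ a lattice in
$L=H\times G$. Every $\Ad(\Gamma)$-invariant subspace $V$ of
$\fl=\fh\oplus\fg$ is $\Ad(G)$-invariant.
\end{lemma}
\begin{proof}
The rule $x\Gamma\mapsto\Ad(x)V$ defines a continuous equivariant map
from $L/\Gamma$ to the projective space of $\bigwedge^{\dim V}\fl$. If
$Y\in\fg$ is nilpotent, then $\Ad(\exp tY)$ is polynomial in $t$, so
each orbit of this flow in the projective space converges to a fixed
point as $t\to\infty$. In particular, recurrent points are fixed. By
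Poincar\'e recurrence on $L/\Gamma$, the flow fixes $\Ad(x)V$ for
almost every $x$. By continuity it does so for every $x$, including
$x=e$. This suffices, because the nilpotent elements span $\fg$.
\end{proof}

\section{A transverse action on $M$}\label{sec-action}
In this section $M$ and $\F$ are as in the Main Theorem, although the
rank of $X_G$ plays no role. We write $\sigma$ for the metric of $M$
and $\widetilde H$ for the simply connected group with Lie algebra
$\fh$. For $Y\in\fh$, let $Y^*$ be the vector field on $M$ that is
orthogonal to $\F$ and satisfies $\omega(Y^*)=Y$.

\begin{propo}\label{action}
There is a smooth right action of $\widetilde H$ on $M$ in which
$\exp(tY)$ acts as the flow of $Y^*$. Every element of $\widetilde H$
maps leaves isometrically onto leaves.
\end{propo}
\begin{proof}
The field $Y^*$ is $f_i$-related to $Y$. Hence its flow preserves $\F$,
and for $Y,Z\in\fh$ the field
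\[
W=[Y^*,Z^*]-[Y,Z]^*
\]
is tangent to $\F$. Let $\mathcal I$ be the space of symmetric
$2$-tensors on $M$ that vanish on $T\F\times T\F$. Since the leaves are
totally geodesic, for vector fields $U,V$ tangent to $\F$ we have
\[
(\mathcal L_{Y^*}\sigma)(U,V)
=\sigma(\nabla_UY^*,V)+\sigma(U,\nabla_VY^*)
=-\sigma(Y^*,\nabla_UV+\nabla_VU)=0 .
\]
Thus $\mathcal L_{Y^*}\sigma\in\mathcal I$, and the flow of $Y^*$ maps
leaves isometrically onto leaves. Moreover $\mathcal L_{Y^*}$ preserves
$\mathcal I$, because that flow preserves $T\F$. It follows that
\[
\mathcal L_W\sigma
=\mathcal L_{Y^*}\mathcal L_{Z^*}\sigma
-\mathcal L_{Z^*}\mathcal L_{Y^*}\sigma
-\mathcal L_{[Y,Z]^*}\sigma\in\mathcal I .
\]
In other words, $W$ is a Killing field on each leaf.

Choose a point where $|W|^2$ attains its maximum on the compact
manifold $M$. On the leaf through this point, Bochner's formula for
Killing fields reads
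\[
\tfrac12\Delta|W|^2=|\nabla W|^2-\operatorname{Ric}(W,W),
\]
where $\Delta$ is the trace of the Hessian and all operators are those
of the leaf. At the chosen point the left side is nonpositive, while
the Ricci tensor of $X_G$ is negative definite. So $W$ vanishes there,
and therefore everywhere.

We conclude that $Y\mapsto Y^*$ is a homomorphism of Lie algebras.
Since $M$ is compact, it integrates to a right action of
$\widetilde H$ by the Lie--Palais theorem \cite{Palais}. The last claim
holds because $\widetilde H$ is generated by one-parameter subgroups.
\end{proof}

\begin{propo}\label{splitting}
There are a finitely generated cocompact lattice
$\widetilde\Gamma\subset\widetilde H\times G$, which acts freely on
$\widetilde H\times X_G$ and projects densely to $\widetilde H$, and a
finite covering
\[
\widetilde\Gamma\backslash(\widetilde H\times X_G)\longrightarrow M
\]
that pulls back $\F$, its leafwise metric and $\omega$ to the
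homogeneous foliation, its leafwise metric and $\theta$.
\end{propo}
\begin{proof}
Let $p:X_G\to M$ be an isometric covering of a dense leaf, and define
\[
\Phi:\widetilde H\times X_G\to M,\qquad \Phi(h,x)=p(x)\cdot h .
\]
By Proposition~\ref{action}, $\Phi$ restricts on each $\{h\}\times X_G$
to an isometric covering of a leaf, and $d\Phi(Y,0)=Y^*$ for $Y\in\fh$.
In particular $\Phi^*\omega=\theta$.

Fix an inner product on $\fh$, and hence a left invariant metric on
$\widetilde H$. Rechoose the metric of $M$ on $T\F^\perp$ to be
$|\omega|^2$, keeping $T\F^\perp$ orthogonal to the leaves. Then $\Phi$
is a local isometry from the complete Riemannian product
$\widetilde H\times X_G$ to $M$, which is connected since it has a
dense leaf. Hence $\Phi$ is a covering, and it is the universal one.

A deck transformation preserves the tangent distributions of both
factors, as these are the lifts of $T\F^\perp$ and $T\F$. So it is the
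product of a diffeomorphism of $\widetilde H$ and one of $X_G$. The
first preserves $\theta$, and so is a left translation; the second is
an isometry. The deck group is therefore a discrete subgroup $\Gamma_0$
of $\widetilde H\times\Iso(X_G)$. If $\Lambda$ is its projection to
$\widetilde H$, then $\Phi^{-1}(p(X_G))=\Lambda\times X_G$. This set is
dense, and so $\Lambda$ is dense in $\widetilde H$.

Recall that $G$ is the identity component of $\Iso(X_G)$ and has finite
index in it. Thus
$\widetilde\Gamma=\Gamma_0\cap(\widetilde H\times G)$ has finite index
in $\Gamma_0$, and $\Phi$ induces the required finite covering. Being
the fundamental group of a compact manifold, $\widetilde\Gamma$ is
finitely generated, and it is cocompact in $\widetilde H\times G$
because $K$ is compact. Its projection to $\widetilde H$ is dense,
since a finite index subgroup of a dense subgroup of a connected group
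is still dense.
\end{proof}

\section{Proof of the Main Theorem}\label{sec-proof}
It remains to study the lattice given by Proposition~\ref{splitting}.
From now on $G$ has real rank at least $2$.

\begin{lemma}\label{perfect}
The Lie algebra $\fh$ satisfies $[\fh,\fh]=\fh$.
\end{lemma}
\begin{proof}
Otherwise the simply connected group $\widetilde H$ has a continuous
surjection onto $\mathbb R$. The image of $\widetilde\Gamma$ in
$\mathbb R$ is nonzero and finitely generated, so there is a surjective
homomorphism $\chi:\widetilde\Gamma\to\mathbb Z$. Write
$\widetilde L=\widetilde H\times G$. By cocompactness, there is a
compactly supported continuous function $\beta$ on $\widetilde L$ with
$\sum_{\gamma\in\widetilde\Gamma}\beta(\gamma^{-1}x)=1$ for all $x$.
Then $f(x)=\sum_\gamma\chi(\gamma)\beta(\gamma^{-1}x)$ is continuous
and satisfies
\[
f(\gamma x)=f(x)+\chi(\gamma).
\]
Take $Q$ and $\varepsilon$ from Theorem~\ref{kazhdan}. The difference
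$f(xg)-f(x)$ is $\widetilde\Gamma$-invariant in $x$, so its absolute
value is bounded by a constant $c$ for $x\in\widetilde L$ and $g\in Q$.

Choose an integer $n\geq2$ with $2\pi c/n<\varepsilon$, and let
$\Gamma_n=\chi^{-1}(n\mathbb Z)$. Consider the representation of $G$ by
right translations on $L^2(\Gamma_n\backslash\widetilde L)$, for the
invariant probability measure. The function $u=e^{2\pi if/n}$ is a unit
vector with $\|gu-u\|\leq2\pi c/n$ for $g\in Q$. It has mean zero,
because left translation by an element $\gamma$ with $\chi(\gamma)=1$
preserves the measure and multiplies $u$ by $e^{2\pi i/n}\neq1$.
Theorem~\ref{kazhdan} therefore gives a nonzero $G$-invariant function
of mean zero. Such a function comes from a locally integrable function
on $\widetilde H$ that is left invariant under the projection of
$\Gamma_n$. But this projection is dense, since $\Gamma_n$ has finite
index in $\widetilde\Gamma$. So the function is constant almost
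everywhere, which is a contradiction.
\end{proof}

The discrete group $D=\widetilde\Gamma\cap\widetilde H$ is normalized
by the dense projection of $\widetilde\Gamma$, hence by the connected
group $\widetilde H$, and so it is central. Put
\[
H=\widetilde H/D,\qquad L=H\times G,\qquad \Gamma=\widetilde\Gamma/D .
\]
Then $\Gamma$ is a cocompact lattice in $L$, and
\begin{equation}\label{normalized}
\Gamma\cap H=\{e\},\qquad \overline{\Gamma G}=L .
\end{equation}

\begin{lemma}\label{dichotomy}
If $N$ is a noncompact closed normal subgroup of $L$, then $\Gamma N$
is dense in $L$.
\end{lemma}
\begin{proof}
Suppose that the closed subgroup $P=\overline{\Gamma N}$ is proper. By
\eqref{normalized} it does not contain $G$. Since $G$ is simple with
trivial center, $N\cap G$ is then trivial. So $N$ commutes with $G$,
which means that $N\subset H$.

The Lie algebra $\fp$ of $P$ is $\Ad(\Gamma)$-invariant, so
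Lemma~\ref{borel} gives $[\fg,\fp]\subset\fp\cap\fg$. Hence
$\fp\cap\fg$ is a proper ideal of $\fg$, and it vanishes. Thus $\fp$
commutes with $\fg$, that is, $\fp\subset\fh$, and $P\cap H$ is open in
$P$. The orbits of $P\cap H$ in the compact space $\Gamma\backslash P$
are then open, hence also closed and compact. By \eqref{normalized},
the orbit of the identity coset is homeomorphic to $P\cap H$. So
$P\cap H$ is compact, and so is its closed subgroup $N$, contrary to
the hypothesis.
\end{proof}

\begin{proof}[Proof of the Main Theorem]
Let $\pi:\widehat M\to M$ be the finite covering of
Proposition~\ref{splitting}, and let $\varphi$ be the natural
identification
\[
\Gamma\backslash(H\times G/K)\cong
\widetilde\Gamma\backslash(\widetilde H\times X_G)=\widehat M .
\]
By that proposition, $\pi\circ\varphi$ respects the foliations, the
leafwise metrics and the transverse Lie structures. We have to check
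the assertions about $H$ and $\Gamma$.

Let $R$ be the solvable radical of $H$. The connected group $L/R$ maps
onto $G$, so it is not solvable, and Theorem~\ref{auslander} shows that
$\Gamma R$ is not dense in $L$. By Lemma~\ref{dichotomy}, $R$ is
compact. It is therefore a torus, and a normal torus in a connected
group is central. By the Levi decomposition, $\fh$ is the direct sum of
a central ideal and a semisimple one. The former is zero by
Lemma~\ref{perfect}, and so $H$ is semisimple.

Next, suppose that the center $Z$ of $H$ is infinite. As it is
discrete, it is noncompact, and $\Gamma Z$ is dense by
Lemma~\ref{dichotomy}. Commutators of elements of $\Gamma Z$ lie in
$\Gamma$, so by continuity the commutator map sends the connected space
$L\times L$ into the discrete group $\Gamma$. This forces $L$ to be
abelian, which is absurd. Hence $Z$ is finite.

Lemma~\ref{dichotomy} now says precisely that $\Gamma$ is irreducible.
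Finally, let $C$ be the largest compact normal subgroup of $L$. The
group $L/C$ has trivial center and no compact factors, and its real
rank is at least $2$ because $G$ is one of its factors. The image of
$\Gamma$ in $L/C$ is a lattice since $C$ is compact, and it is
irreducible since noncompact closed normal subgroups of $L/C$ have
noncompact preimages in $L$. By Theorem~\ref{margulis} this image is
arithmetic, and hence so is $\Gamma$.
\end{proof}

\end{document}
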